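# All quadratic Poisson brackets compatible with the action $A\mapsto BAB^\top$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekhov and Mazzocco stated that exactly three quadratic brackets between $B\in GL_N$ and a bilinear form $A$ make the map $(B,A)\mapsto BAB^\top$ Poisson. We show that this list is incomplete, and we give the complete list for every $N\ge2$, with no ansatz on the form of the bracket. The solutions form a variety with $3,9,25,67,\dots$ irreducible components for $N=2,3,4,5,\dots$. We solve the underlying tensor equation for every complex reductive Lie algebra. We also determine which of the brackets admit Dirac reduction to triangular forms, and we quantize all of them.

## 1. Introduction

Let $N\ge2$, $G=GL_N(\mathbb C)$ and $\mathcal A=\mathrm{Mat}_N(\mathbb C)$. We give $G$ and $\mathcal A$ the Poisson structures $\pi_G$ and $\pi_{\mathcal A}$ defined by

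$$\{b_{ij},b_{kl}\}=(\operatorname{sgn}(j-l)+\operatorname{sgn}(i-k))\,b_{il}b_{kj},\tag{1}$$

$$\begin{aligned}\{a_{ij},a_{kl}\}={}&(\operatorname{sgn}(j-l)+\operatorname{sgn}(i-k))\,a_{il}a_{kj}\\&+(\operatorname{sgn}(j-k)+1)\,a_{jl}a_{ik}+(\operatorname{sgn}(i-l)-1)\,a_{lj}a_{ki}.\end{aligned}\tag{2}$$

Call a choice of mixed brackets $\{b_{ij},a_{kl}\}$ **compatible** if, together with (1) and (2), it satisfies the Jacobi identity and makes $\mu(B,A)=BAB^\top$ a Poisson map to $(\mathcal A,\pi_{\mathcal A})$.

Write $y\cdot A=yA+Ay^\top$. Numerical subscripts denote tensor legs, and $t_1,t_2$ denote partial transposes. A tensor $Q=\sum_a x_a\otimes y_a\in\mathfrak{gl}_N^{\otimes2}$ defines the mixed bracket

$$\{B\overset{\otimes}{,}A\}=\sum_a Bx_a\otimes (y_a\cdot A)=B_1QA_2+B_1A_2Q^{t_2}.\tag{3}$$

In $\mathfrak{gl}_n^{\otimes2}$ put $r=\sum_iE_{ii}\otimes E_{ii}+2\sum_{i>j}E_{ij}\otimes E_{ji}$. Let $w=\sum_iE_{i,n+1-i}$, and define four symmetric tensors

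$$\mathsf Q^1_n=r^{t_1},\qquad \mathsf Q^2_n=-r^{t_2},\qquad \mathsf Q^3_n=w_2\,r\,w_2,\qquad \mathsf Q^4_n=-w_2\,r_{21}\,w_2 .$$

### Previous results

The main theorem of Chekhov and Mazzocco [CM14, Theorem 2.1] (see also [CM17]) asserts that there are exactly three compatible quadratic brackets, namely (3) with $Q=0,\mathsf Q_N^1,\mathsf Q^2_N$. Their argument assumes the form $B_1QA_2+B_1A_2Q'$. They also carry out Dirac reduction to triangular forms and quantize the bracket $\mathsf Q^2_N$.

The general link between mixed brackets and homomorphisms $\mathfrak g^*\to\mathfrak g$ is known. It appears in Dubrovin's lattice brackets [Du, DGV] and in the mixed products of Lu and Mouquin [LM]. I know of no correction or extension of the three-bracket classification.

The three brackets of [CM14] are compatible, but the completeness assertion is false. For example, $\{b_{ij},a_{kl}\}=(s_{jk}+s_{jl})b_{ij}a_{kl}$ is compatible for every symmetric matrix $(s_{jk})$. For $N\ge3$ there are many further solutions, which are not diagonal modifications of the known ones.

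### New results

A **type** consists of the following data:

- a partition of $\{1,\dots,N\}$ into intervals;
- a size-preserving involution $I\mapsto I'$, possibly the identity, of the set of intervals of size at least 2;
- labels $k(I)=k(I')$, taken from $\{1,2\}$ if $|I|=2$ and from $\{1,2,3,4\}$ if $|I|\ge3$.

Let $\iota_I:\mathfrak{gl}_{|I|}\to\mathfrak{gl}_N$ be the embedding as the diagonal block $I$, and put $1_I=\iota_I(1)$.

**Theorem 1.** *Let $N\ge2$.*

*(a) A mixed bracket whose entries $\{b_{ij},a_{kl}\}$ are polynomials of degree at most 2 in $(B,A)$ is compatible if and only if it has the form (3) with*

$$Q=(\mathrm{Ad}_d\otimes\mathrm{Ad}_d)\sum_{|I|\ge2}(\iota_I\otimes\iota_{I'})\,\mathsf Q^{k(I)}_{|I|}+\sum_{I,K}s_{IK}\,1_I\otimes1_K\tag{4}$$

*for some type, some invertible diagonal matrix $d$ and some symmetric matrix $(s_{IK})$.*

*(b) The irreducible components of the variety of these brackets correspond bijectively to types. Their number $\nu_N$ is $3,9,25,67$ for $N=2,3,4,5$, and $\log\nu_N=\frac14N\log N+O(N)$.*

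*(c) The degree bound is sharp: for every $N\ge2$ there is a nonzero compatible cubic mixed bracket.*

Theorem 5 in Section 3 extends the classification of the tensors $Q$ to all reductive Lie algebras.

Let $\mathcal U$ be the set of unipotent upper triangular matrices. Bondal's groupoid $\mathcal G=\{(B,A):A,\,BAB^\top\in\mathcal U\}$ [Bo] is cut out by $N(N+1)$ constraints: the entries of $A-1$ and $BAB^\top-1$ on and below the diagonal. Dirac reduction requires the matrix of brackets of these constraints to be invertible.

**Theorem 2.** *For a bracket in Theorem 1(a), the constraint matrix is invertible at some point of $\mathcal G$ if and only if*

$$Q=(\mathrm{Ad}_d\otimes\mathrm{Ad}_d)\,\mathsf Q_N^k+t\,1\otimes1,\qquad k\in\{1,2,3,4\},\quad Nt\ne(-1)^k .$$

*In that case it is invertible at every point $(1,A)$ with $A\in\mathcal U$.*

For the quantization, work over $\mathbb C[[\hbar]]$. Let $v_1,\dots,v_N$ be the standard basis and $\varkappa=e^\hbar-e^{-\hbar}$. The standard solution of the Yang–Baxter equation is

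$$R(v_a\otimes v_b)=e^{\hbar\delta_{ab}}v_a\otimes v_b+\varkappa\,[a<b]\,v_b\otimes v_a,$$

where $[\,\cdot\,]$ is the indicator of a condition. Thus $R=1+\hbar r+O(\hbar^2)$. Let $H$ and $\mathcal R$ be the algebras generated by the entries of $B$ and of $A$, with the respective relations

$$RB_1B_2=B_2B_1R,\qquad RA_1R^{t_1}A_2=A_2R^{t_1}A_1R .$$

They quantize (1) and (2) in the convention $vu-uv=\hbar\{u,v\}+O(\hbar^2)$. Put $\mathbf A_{12}=\sum a_{ij}\,v_i\otimes v_j$.

**Theorem 3.** *For every $Q$ in (4) there is an explicit matrix $\sigma=1+\hbar Q+O(\hbar^2)$ with the following properties. Let $\mathcal E$ be the algebra generated by $H$ and $\mathcal R$ subject to*

$$\mathbf A_{12}B_3=B_3\,\sigma_{13}\sigma_{23}\,\mathbf A_{12},\tag{5}$$

*a relation whose classical limit is (3). Then multiplication $H\otimes\mathcal R\to\mathcal E$ is bijective. Moreover, $\mathbf A_{12}\mapsto B_1B_2\sigma_{12}\mathbf A_{12}$ defines an algebra homomorphism $\mathcal R\to\mathcal E$, which reduces to $A\mapsto BAB^\top$ modulo $\hbar$.*

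## 2. The equation for $Q$

In Sections 2 and 3, $G$ is any connected complex reductive group, with Lie algebra $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ and set of simple roots $\Pi$. Fix a nondegenerate invariant symmetric form that is a positive multiple of the Killing form on each simple ideal. Let $h_\lambda\in\mathfrak h$ correspond to $\lambda\in\mathfrak h^*$, and choose root vectors with $(e_\alpha,e_{-\alpha})=1$. Put

$$\Lambda=\sum_{\alpha>0}(e_{-\alpha}\otimes e_\alpha-e_\alpha\otimes e_{-\alpha}),\qquad\delta x=\mathrm{ad}_x\Lambda,\qquad\pi_G=\Lambda^R-\Lambda^L,$$

where $L$ and $R$ denote left- and right-invariant fields.

Let $G$ act on a Poisson manifold $(X,\pi_X)$, and let $\hat y$ be the vector field generated by $y\in\mathfrak g$, so that $[\hat x,\hat y]=-\widehat{[x,y]}$. Assume that $y\mapsto\hat y$ is injective and that $\pi_X-\hat\Lambda$ is $G$-invariant. The action map $\mu$ sends the product bivector at $(g,p)$ to $\hat\Lambda(gp)+g_*(\pi_X-\hat\Lambda)(p)=\pi_X(gp)$. So $\mu$ is Poisson for the product structure.

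For $GL_N$ with the trace form, $\pi_G$ is (1). The assumptions hold for $X=\mathcal A$: the sign terms of (2) form $\hat\Lambda$, and the remaining tensor $a_{ik}a_{jl}-a_{ki}a_{lj}$ is invariant.

The following is a case of the standard mixed product computation (compare [LM]).

**Proposition 4.** *Let $Q=\sum x_a\otimes y_a\in\mathfrak g\otimes\mathfrak g$ be symmetric. For the bivector $\pi_G+\pi_X+\sum x_a^L\wedge\hat y_a$, the map $\mu$ preserves brackets. The Jacobi identity holds if and only if*

$$(\delta\otimes1)Q=[Q_{13},Q_{23}].\tag{6}$$

*Proof.* The mixed term pushes forward to $g_*\sum\hat x_a\wedge\hat y_a=0$, which proves the first claim.

We have $\mathcal L_{x^L}\pi_G=-(\delta x)^L$ and $\mathcal L_{\hat y}\pi_X=-\widehat{\delta y}$. For functions $f_1,f_2$ on $G$ and $f_3$ on $X$, the Jacobiator $\{\{f_1,f_2\},f_3\}+\text{cyclic}$ equals

$$\sum_a(\mathcal L_{x_a^L}\pi_G)(df_1,df_2)\,\hat y_af_3-\sum_{a,b}(x_a^Lf_1)(x_b^Lf_2)\,[\hat y_a,\hat y_b]f_3 .$$

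This is the tensor $[Q_{13},Q_{23}]-(\delta\otimes1)Q$ applied to $f_1\otimes f_2\otimes f_3$. It vanishes identically if and only if (6) holds.

For $f_1$ on $G$ and $f_2,f_3$ on $X$, the same expansion gives the tensor $(1\otimes\delta)Q-[Q_{12},Q_{13}]$. Since $Q$ is symmetric, its vanishing is (6) with the legs permuted cyclically. ∎

## 3. All symmetric solutions of (6)

A **datum** is a triple $(\Gamma,\tau,\epsilon)$ in which

- $\Gamma$ is a subset of $\Pi$;
- $\tau$ is an involution of $\Gamma$ preserving inner products;
- $\epsilon:\Gamma\to\{\pm1\}$ is $\tau$-invariant and constant on the connected components of the Dynkin diagram of $\Gamma$.

These data resemble the triples of Belavin and Drinfeld [BD]. The pair $(\Gamma,\tau)$ is a quasi-split Satake diagram.

Put $\Gamma_\pm=\epsilon^{-1}(\pm1)$. Let $\Psi$ consist of the positive roots in the span of $\Gamma_+$ and the negative roots in the span of $\Gamma_-$.

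**Parameters** for a datum are a $\tau$-invariant function $c:\Gamma\to\mathbb C^\times$ and a self-adjoint operator $S$ on $\mathfrak h^*$ such that

$$S\alpha=\epsilon(\alpha)\,\tau\alpha\qquad(\alpha\in\Gamma).\tag{7}$$

Formula (7) defines a self-adjoint operator on the span of $\Gamma$. On the orthogonal complement, $S$ is an arbitrary self-adjoint operator. So the possible $S$ form an affine space of dimension $\binom{\dim\mathfrak h-|\Gamma|+1}{2}$.

Let $Q_S\in\mathfrak h\otimes\mathfrak h$ be the tensor of the map $\lambda\mapsto h_{S\lambda}$. Let $\mathfrak g_\Gamma$ be the semisimple subalgebra generated by the $e_{\pm\alpha}$ with $\alpha\in\Gamma$. By the isomorphism theorem for semisimple Lie algebras,

$$\theta(e_{\pm\alpha})=-c(\alpha)^{\mp1}e_{\mp\tau\alpha}\qquad(\alpha\in\Gamma)$$

defines an automorphism of $\mathfrak g_\Gamma$. It is an involution because $c$ is $\tau$-invariant. It is an isometry because $\theta h_\alpha=-h_{\tau\alpha}$, and an invariant form on $\mathfrak g_\Gamma$ is determined by its restriction to a Cartan subalgebra.

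**Theorem 5.** *The symmetric solutions of (6) are exactly the tensors*

$$Q=Q_S-2\sum_{\beta\in\Psi}\operatorname{sgn}(\beta)\;e_\beta\otimes\theta(e_{-\beta}).\tag{8}$$

*The tensor $Q$ determines the datum and the parameters. The irreducible components of the solution variety correspond bijectively to data, and have dimensions $|\Gamma/\tau|+\binom{\dim\mathfrak h-|\Gamma|+1}{2}$.*

*Proof.* Give $\mathfrak g^*$ the Lie bracket dual to $\delta$, and put $q(\xi)=(\xi\otimes1)Q$. Then (6) says that $q:\mathfrak g^*\to\mathfrak g$ is a Lie algebra homomorphism.

We first recall the structure of $\mathfrak g^*$. Use the root decomposition to embed $\mathfrak h^*$ in $\mathfrak g^*$ and to define $\xi_\alpha$ dual to $e_\alpha$. Let $\mathfrak m_\pm$ be the span of the $\xi_\alpha$ with $\pm\alpha>0$, and write $|\alpha|=\operatorname{sgn}(\alpha)\alpha$. Then $\mathfrak h^*$ is abelian,

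$$[\mathfrak m_+,\mathfrak m_-]=0,\qquad[\lambda,\xi_\alpha]=(\lambda,|\alpha|)\,\xi_\alpha\quad(\lambda\in\mathfrak h^*),\tag{9}$$

and $\xi_\alpha\mapsto-2\operatorname{sgn}(\alpha)e_{-\alpha}$ gives Lie algebra isomorphisms $\mathfrak m_\pm\to\mathfrak n_\mp$. Indeed, if $\Omega$ is the Casimir tensor, then $\Lambda\pm\Omega$ satisfy the classical Yang–Baxter equation and hence (6). The two resulting homomorphisms give the usual embedding $\mathfrak g^*\subset\mathfrak g\oplus\mathfrak g$, from which these statements are read off. In particular, $\mathfrak g^*$ is solvable, with derived algebra $\mathfrak m=\mathfrak m_+\oplus\mathfrak m_-$.

*Step 1: each tensor (8) is a symmetric solution.* On $\mathfrak m_\pm$, the map $q$ is the composite of three homomorphisms: the isomorphism onto $\mathfrak n_\mp$, the projection onto $\mathfrak n_\mp\cap\mathfrak g_{\Gamma_\pm}$, and $\theta$. The two images commute, because $\mathfrak g_{\Gamma_+}$ and $\mathfrak g_{\Gamma_-}$ commute.

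Extend $\tau$ linearly. For $\beta\in\Psi$, the vector $q\xi_\beta$ has weight $\tau\beta$, and $S\tau\beta=|\beta|$. Hence $[q\lambda,q\xi_\beta]=(\lambda,|\beta|)q\xi_\beta$, and $q$ is a homomorphism.

The root part of $Q$ corresponds to the bilinear forms $\mp2(\theta x,y)$ on $\mathfrak n_\mp\cap\mathfrak g_{\Gamma_\pm}$. These are symmetric because $\theta$ is an involutive isometry.

*Step 2: the image of a symmetric solution.* Now let $Q$ be any symmetric solution. The subalgebra $\mathfrak k=\operatorname{im}q$ is solvable. By symmetry, its annihilator is the ideal $\ker q$.

By (9), $\ker q$ is the sum of its intersections with $\mathfrak h^*$ and with the planes $\langle\xi_\alpha,\xi_{-\alpha}\rangle$. Dually, $\mathfrak k$ is the sum of its intersections with $\mathfrak h$ and with the planes $\langle e_\alpha,e_{-\alpha}\rangle$.

If $h_\alpha\notin\mathfrak k$, then some $\lambda\in\mathfrak h^*\cap\ker q$ has $(\lambda,\alpha)\neq0$. By (9), $\xi_{\pm\alpha}\in\ker q$, so $\mathfrak k\cap\langle e_\alpha,e_{-\alpha}\rangle=0$. If $h_\alpha\in\mathfrak k$, this intersection is stable under $\mathrm{ad}\,h_\alpha$. By solvability it is not the whole plane.

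Therefore $\mathfrak k=(\mathfrak k\cap\mathfrak h)\oplus\mathfrak u$, where $\mathfrak u=\bigoplus_{\alpha\in\Sigma}\mathbb Ce_\alpha$ for a set of roots $\Sigma$ with $\Sigma\cap-\Sigma=\emptyset$. Moreover $h_\alpha\in\mathfrak k$ for $\alpha\in\Sigma$. It follows that $q(\mathfrak m)=[\mathfrak k,\mathfrak k]=\mathfrak u$. Symmetry then gives $q(\mathfrak h^*)\subset\mathfrak h$, so $q\lambda=h_{S\lambda}$ with $S$ self-adjoint.

*Step 3: the involution.* We have $q\xi_\alpha=0$ for $\alpha\notin\Sigma$, so the vectors $q\xi_\alpha$ with $\alpha\in\Sigma$ form a basis of $\mathfrak u$. They are weight vectors for the action of $\mathfrak h^*$ through $\mathrm{ad}\circ q$, with pairwise distinct weights $|\alpha|$. Each $e_\beta$ is also a weight vector, of weight $S\beta$. So there is a permutation $\rho$ of $\Sigma$ with

$$q\xi_\alpha\in\mathbb C^\times e_{\rho\alpha},\qquad S\rho\alpha=|\alpha| .$$

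Symmetry of $Q$ gives $\rho^2=1$. The identity $(S\alpha,\rho\beta)=(\alpha,S\rho\beta)$ then becomes

$$\operatorname{sgn}(\rho\beta)\,(|\rho\alpha|,|\rho\beta|)=\operatorname{sgn}(\alpha)\,(|\alpha|,|\beta|).\tag{10}$$

Taking $\alpha=\beta$ shows that $\rho$ preserves signs, so $q(\mathfrak m_\pm)\subset\mathfrak n_\pm$.

If $\alpha\in\Sigma$ and $|\alpha|$ is not simple, then $\xi_\alpha\in[\mathfrak m_\pm,\mathfrak m_\pm]$. Hence $e_{\rho\alpha}\in[\mathfrak n_\pm,\mathfrak n_\pm]$, and $|\rho\alpha|$ is not simple. Thus $\rho$ preserves $\Sigma\cap(\Pi\cup-\Pi)$. Write this set as $\{\epsilon(\alpha)\alpha:\alpha\in\Gamma\}$, and let $\tau$ be the induced involution of $\Gamma\subset\Pi$. Then $\epsilon$ is $\tau$-invariant and (7) holds.

Distinct simple roots have nonpositive inner product. So (10) shows that $\tau$ preserves inner products and that $\epsilon$ agrees on adjacent nodes. Hence $(\Gamma,\tau,\epsilon)$ is a datum.

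Choose $c$ so that (8) reproduces $q\xi_{\epsilon(\alpha)\alpha}$ for $\alpha\in\Gamma$. It is $\tau$-invariant because $Q$ is symmetric. Now $q$ and the homomorphism of Step 1 agree on $\mathfrak h^*$ and on all $\xi_{\pm\alpha}$ with $\alpha\in\Pi$. These elements generate $\mathfrak g^*$, so $Q$ equals (8). This construction also recovers the datum and parameters from $Q$.

*Step 4: components.* The finitely many data give irreducible families of the stated dimensions. Suppose the family of $(\Gamma,\tau,\epsilon)$ lies in the closure of the family of $(\Gamma',\tau',\epsilon')$.

For $\alpha\in\Gamma$, the coefficient of $e_{\epsilon(\alpha)\alpha}\otimes e_{\epsilon(\alpha)\tau\alpha}$ is nonzero on the first family. So it is not identically zero on the second, and the first datum is a restriction of the second. Also, the closed conditions (7) for $\Gamma'$ hold on the whole first family. Comparing the dimensions of the two spaces of operators $S$ gives $\Gamma=\Gamma'$. ∎

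## 4. Every compatible quadratic bracket has the form (3)

From now on $\mathfrak g=\mathfrak{gl}_N$. Write $A=A_++A_-$ for the symmetric and skew parts, and $\mathcal A=\mathcal A_+\oplus\mathcal A_-$. The action of $\mathfrak g$ on $\mathcal A_+$ is faithful. Its action on $\mathcal A_-$ is faithful for $N\ge3$ and has kernel $\mathfrak{sl}_2$ for $N=2$.

For a matrix $\xi$ let $\ell_\xi(A)=\frac12\operatorname{tr}(A\xi)$. Then

$$\ell_\xi(x\cdot A)=\operatorname{tr}(x\,m(A,\xi)),\qquad m(A,\xi)=A_+\xi_++A_-\xi_- .$$

Write an arbitrary mixed bracket as $\{B,\ell_\xi\}=B\,\phi_B(A,\xi)$, with $\phi_B$ taking values in $\mathfrak g$. The product structure is compatible, and $d\mu(Bx,Y)=B(x\cdot A+Y)B^\top$. So $\mu$ preserves brackets if and only if each $\phi=\phi_B$ satisfies the linear condition

$$\ell_\eta(\phi(A,\xi)\cdot A)=\ell_\xi(\phi(A,\eta)\cdot A)\quad\text{for all }A,\xi,\eta.\tag{L}$$

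For $T=\sum x_a\otimes y_a$ put $\phi^T(A,\xi)=\sum x_a\operatorname{tr}(y_a\,m(A,\xi))$. The map $T\mapsto\phi^T$ is injective, and (3) means $\phi_B=\phi^Q$.

**Lemma 6.** *(a) If $\phi^T$ satisfies (L) for all symmetric $A,\xi,\eta$, then $T$ is symmetric.*

*(b) Let $U$ carry a nondegenerate symmetric form. If $\psi:U^*\to\mathfrak{so}(U)$ is linear and $\eta(\psi(\xi)u)$ is symmetric in $\xi,\eta$ for all $u$, then $\psi=0$.*

*Proof.* (a) The form $\omega(x,y)=\operatorname{tr}((T-T_{21})(x\otimes y))$ vanishes on $(s\xi,s\eta)$ for all symmetric $s,\xi,\eta$. Take generic vectors $u,v,\alpha,\beta$, and rescale $u$ so that $\beta^\top u=\alpha^\top v$. Then there is a symmetric $s$ with $s\alpha=u$ and $s\beta=v$. Taking $\xi=\alpha\alpha^\top$ and $\eta=\beta\beta^\top$ gives $\omega(u\alpha^\top,v\beta^\top)=0$. So $\omega=0$.

(b) This is the classical fact that a trilinear form vanishes if it is symmetric in its first two arguments and skew in its last two. ∎

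For $N=2$ put $J=E_{12}-E_{21}$. The map $s\mapsto sJ$ is an isomorphism of $\mathfrak{sl}_2$-modules $\mathcal A_+\to\mathfrak{sl}_2$. Also $(A_+J)\cdot A=0$, so $\lambda(\xi)A_+J$ satisfies (L) for every linear form $\lambda$.

**Lemma 7.** *Let $\phi(A,\xi)$ be bilinear and satisfy (L). If $N\ge3$, then $\phi=\phi^Q$ with $Q$ symmetric. If $N=2$, then $\phi=\phi^Q+\lambda(\xi)A_+J$ with $Q$ symmetric and $\lambda$ a linear form.*

*Proof.* Split $\phi$ into $\phi^{++},\phi^{+-},\phi^{-+},\phi^{--}$, where for example $\phi^{+-}(A,\xi)=\phi(A_+,\xi_-)$. The substitution $(A_-,\xi_-)\mapsto(tA_-,t^{-1}\xi_-)$ preserves $m$. So $\phi^{+-}$, $\phi^{-+}$ and $\phi^{++}+\phi^{--}$ satisfy (L) separately.

For $\psi=\phi^{\pm\mp}$, condition (L) gives

$$\psi(u,\xi)\cdot u=0,\qquad\ell_\eta(\psi(u,\xi)\cdot v)=\ell_\xi(\psi(u,\eta)\cdot v)\tag{11}$$

for $u\in\mathcal A_\pm$ and $v,\xi,\eta\in\mathcal A_\mp$. The first identity comes from covectors of opposite symmetry, and the second from two covectors in $\mathcal A_\mp$.

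*The part $\psi=\phi^{+-}$.* Fix an invertible symmetric $u$. By the first identity in (11), $\psi(u,\xi)$ preserves the nondegenerate quadratic form $\operatorname{tr}(u^{-1}vu^{-1}v)$ on $\mathcal A_-$. By the second identity and Lemma 6(b), it acts as zero on $\mathcal A_-$. So $\psi=0$ if $N\ge3$.

If $N=2$, the stabilizer of $u$ is $\mathbb C\,uJ$. A linear map for which every generic vector is an eigenvector is scalar, so $\psi(u,\xi)=\lambda(\xi)uJ$.

*The part $\psi=\phi^{-+}$.* Fix a skew $u\neq0$, and put $\psi_\alpha=\psi(u,\alpha\alpha^\top)$ for a vector $\alpha$. The second identity in (11), with $v=zz^\top$, gives

$$(\beta^\top\psi_\alpha z)(\beta^\top z)=(\alpha^\top\psi_\beta z)(\alpha^\top z).$$

Thus $\psi_\alpha z=0$ whenever $\alpha^\top z=0$, so $\psi_\alpha=t(\alpha)\alpha^\top$ for some vector $t(\alpha)$. Substituting back gives $\beta^\top t(\alpha)=\alpha^\top t(\beta)$. Hence $t(\alpha)=t\alpha$ for a symmetric matrix $t$.

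The first identity in (11) now reads $(u\alpha)(t\alpha)^\top=(t\alpha)(u\alpha)^\top$. Multiplying on the right by $\alpha$ gives $(\alpha^\top t\alpha)\,u\alpha=0$ for all $\alpha$. So $t=0$ and $\psi=0$.

*The part $\phi^{++}+\phi^{--}$.* For symmetric $s,\xi$ and skew $a,\eta$, condition (L) gives

$$\operatorname{tr}(\phi^{++}(s,\xi)\,a\eta)=\operatorname{tr}(\phi^{--}(a,\eta)\,s\xi).\tag{12}$$

If $N\ge3$, the products $a\eta$ span $\mathfrak g$, by faithfulness. So $\phi^{++}(s,\xi)$ is a linear function of $s\xi$.

If $N=2$, then (12) shows that $\operatorname{tr}\phi^{++}(s,\xi)$ is a linear function of $s\xi$. The partial trace $S^2\mathfrak g\to\mathfrak g$ is onto. After subtracting some $\phi^{Q'}$ with $Q'$ symmetric, we may therefore assume that $\phi^{++}$ is traceless.

Still for $N=2$, identify $\mathfrak{sl}_2$, $\mathcal A_+$ and $\mathcal A_+^*$ with $\mathbb C^3$, so that the action is the cross product and the pairing is the dot product. Putting $\xi=s$ in (L) gives $\phi^{++}(s,s)\times s=0$. So $\phi^{++}(s,s)=\lambda(s)s$ for a linear form $\lambda$. The map $\phi^{++}(s,\xi)-\lambda(\xi)s$ is alternating. It is therefore a linear function of $s\times\xi$, and hence of the matrix $s\xi$. Subtract the solution $\lambda(\xi_+)A_+J$.

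In both cases $\phi^{++}$ now agrees with some $\phi^Q$ on symmetric arguments, and $Q$ is symmetric by Lemma 6(a). After subtracting $\phi^Q$ we have $\phi^{++}=0$. Since the products $s\xi$ span $\mathfrak g$, equation (12) then gives $\phi^{--}=0$. ∎

**Lemma 8.** *Suppose $T\in\mathfrak g\otimes\mathfrak g$ and $(y\otimes1)T$ is symmetric for all $y\in\mathfrak{sl}_N$. If $N\ge3$, then $T=0$. If $N=2$, then $(1\otimes\operatorname{tr})T$ is traceless, and it vanishes only if $T=0$.*

*Proof.* Apply $(y\otimes1)T=(1\otimes y)T_{21}$ to a vector of $\mathbb C^N\otimes\mathbb C^N$. Regard its images under $T$ and $T_{21}$ as matrices $Z$ and $Z'$. Then $yZ=Z'y^\top$ for all traceless $y$.

Taking $y=E_{ij}$ with $i\ne j$ gives $Z_{jk}=Z'_{kj}=0$ for $k\ne i$, and $Z_{ji}=Z'_{ij}$. For $N\ge3$ this forces $Z=0$.

For $N=2$, taking also $y=E_{11}-E_{22}$ gives $Z\in\mathbb CJ$ and $Z'=-Z$. So $T=\sum J_{ik}t_{jl}\,E_{ij}\otimes E_{kl}$ with $t$ symmetric, and $(1\otimes\operatorname{tr})T=Jt$. ∎

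**Proposition 9.** *Every compatible mixed bracket of degree at most 2 has the form (3) with $Q$ symmetric.*

*Proof.* Put $M=\{B,\ell_\xi\}=B\phi_B$. Scaling $B$ and $A$ shows that each bihomogeneous component of $M$ gives a solution of (L).

*Step 1: components independent of $B$ vanish.* Fix $A$ with $A_+$ invertible. For such a component, (L) for all $B$ means

$$M(\xi)\,m(A,\eta)=M(\eta)\,m(A,\xi).$$

Taking $\eta=1$ gives $M(\xi)=M(1)\,m(A,\xi)A_+^{-1}$. For symmetric $\xi,\eta$ we then get $M(1)A_+[\xi,\eta]=0$. These commutators span the skew matrices, so $M(1)=0$ and $M=0$.

*Step 2: components independent of $A$ vanish.* Fix $B$, so that $\phi=\phi(\xi)$. Take $\xi$ skew and $\eta$ symmetric in (L). Symmetric $A$ gives $\phi(\xi)=0$. Skew $A$ shows that $\phi(\eta)$ acts as zero on $\mathcal A_-$. If $N\ge3$, this gives $\phi(\eta)=0$. If $N=2$, then $\phi(\eta)\in\mathfrak{sl}_2$ preserves the form $\det$ on $\mathcal A_+$, and Lemma 6(b) gives $\phi(\eta)=0$.

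*Step 3: the dependence on $B$.* Only the component of bidegree $(1,1)$ remains. Let $(z_k)$ be a basis of $\mathfrak{sl}_N$. Every linear operator on matrices is a sum of two-sided multiplications, so

$$\phi_B=\phi_0+\sum_k(B^{-1}z_kB)\,\phi_k$$

with $\phi_0$ and all $\phi_k$ bilinear in $(A,\xi)$. The constant function and the matrix coefficients of the nontrivial irreducible representation $\mathfrak{sl}_N$ are linearly independent. Hence $\phi_0$ satisfies (L), and so does $y\phi_k$ for every $y\in\mathfrak{sl}_N$.

We claim that $y\phi_k=\phi^{Q_y}$ with $Q_y$ symmetric. For $N\ge3$ this is Lemma 7. For $N=2$ it suffices to treat nonzero nilpotent $y$, since these span $\mathfrak{sl}_2$. Multiplying $y\phi_k=\phi^{Q_y}+\lambda(\xi)A_+J$ on the left by $y$ gives

$$\phi^{(y\otimes1)Q_y}=-\lambda(\xi)\,yA_+J .$$

Each entry on the right is a bilinear form of rank at most 1. Each entry on the left has the form $\ell_\xi(x\cdot A)$, which has rank at least 2 if $x\ne0$, as the Jordan form of $x$ shows. So $\lambda=0$, and the claim follows.

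Taking $y$ invertible gives $\phi_k=\phi^{T_k}$, where $T_k$ satisfies the hypothesis of Lemma 8. If $N\ge3$, then $T_k=0$, and Lemma 7 applied to $\phi_0$ finishes the proof.

Now let $N=2$, so that $\phi_0=\phi^Q+\lambda(\xi)A_+J$. We remove the extra terms using the Jacobi identity.

*Step 4: $T_k=0$.* For a function $f$ of $B$ write $\{f,A\}=X_f(B)A$, with $X_f(B)\in\operatorname{End}\mathcal A$. Let $f=\det B$, which is a Casimir of (1). For every function $g$ of $B$, the Jacobi identity for $f,g,A$ gives $\{g,X_f\}=[X_g,X_f]$. So the quadratic polynomial

$$\operatorname{tr}X_f=4\det B\,\Big((\operatorname{tr}\otimes\operatorname{tr})Q+\sum_k\operatorname{tr}\big(B^{-1}z_kB\,(1\otimes\operatorname{tr})T_k\big)\Big)$$

is a Casimir of (1).

By (1), a quadratic form commuting with $b_{12}$ equals $c\det B+P(b_{12},b_{21})$, and its bracket with $b_{11}$ is $\pm2b_{11}P$. Thus every homogeneous quadratic Casimir is a multiple of $\det B$. The sum over $k$ is therefore constant. Independence of matrix coefficients and Lemma 8 give $T_k=0$.

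*Step 5: $\lambda=0$.* The functions $\det A_+$ and $p=a_{12}-a_{21}$ are Casimirs of (2), because $\det(A+tA^\top)$ is a Casimir for all $t$ [CM13]. For a function $h$ of $A$ write $\{B,h\}=B\,Y_h(A)$, so that $Y_h=\phi_0(A,dh)$.

The Casimir $g=\det A_+/p^2$ is $G$-invariant. Hence $Y_g=\kappa A_+J$, where $\kappa=\lambda(dg)$. Suppose $\lambda\neq0$. Then $\kappa$ is the derivative of $g$ in a nonzero constant direction, and so is not identically zero.

The Jacobi identity for $B,g,h$ gives $\{Y_g,h\}=[Y_g,Y_h]$. Therefore $\det Y_g=\kappa^2\det A_+$ is a Casimir, and so is $\kappa$. Cancelling $\kappa$ gives $\{A_+,h\}J=[A_+J,Y_h]$. Since $s\mapsto sJ$ is $\mathfrak{sl}_2$-equivariant and $\{A_-,h\}=0$, this says

$$\{A,h\}=-Y_h\cdot A+(\operatorname{tr}Y_h)A .$$

By (L), the skew form $\{\ell_\eta,\ell_\xi\}(A)$ is then symmetric, hence zero, on the hyperplane $\{\xi:\ell_\xi(A)=0\}$. When $p(A)\neq0$, the covector $dp$ is complementary to this hyperplane and lies in the kernel of $\pi_{\mathcal A}$. So $\pi_{\mathcal A}=0$, contradicting $\{a_{11},a_{21}\}=-2a_{11}a_{21}$. ∎

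## 5. Proof of Theorem 1

(a) By Propositions 9 and 4 and Theorem 5, the compatible brackets are exactly (3) with $Q$ as in (8). It remains to rewrite (8) as (4).

A subset $\Gamma\subset\Pi$ corresponds to the interval partition in which $i$ and $i+1$ are joined when the $i$-th simple root lies in $\Gamma$. The involution $\tau$ induces an involution $I\mapsto I'$. On the simple roots of each block it preserves or reverses the order, and these two options differ only when $|I|\ge3$. Assign labels as follows.

| order | $\epsilon=+1$ | $\epsilon=-1$ |
|---|---|---|
| preserved | $k=1$ | $k=2$ |
| reversed | $k=4$ | $k=3$ |

This gives a bijection between data and types.

Conjugation by a diagonal matrix $d$ fixes $S$ and multiplies $c(\alpha)$ by $\alpha(d)\,(\tau\alpha)(d)$. This action is transitive on the possible functions $c$. So we may assume that $\theta$ maps block $I$ to block $I'$ by $x\mapsto-x^\top$ when $k(I)\in\{1,2\}$, and by $x\mapsto wxw$ when $k(I)\in\{3,4\}$.

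The root part of (8) is then the root part of $\sum_I(\iota_I\otimes\iota_{I'})\mathsf Q^{k(I)}_{|I|}$. The diagonal part of this sum is one solution of (7). Any other solution differs from it by a symmetric matrix annihilating $\Gamma$, that is, by a tensor $\sum s_{IK}1_I\otimes1_K$. This gives (4).

(b) The bijection follows from Theorem 5, and the small values come from counting types. For example, for $N=4$ the block sizes $1111$, $211$, $22$, $31$, $4$, taken in all orders, contribute $1+6+6+8+4=25$. For $N=5$ the sizes $11111$, $2111$, $221$, $311$, $32$, $41$, $5$ contribute $1+8+18+12+16+8+4=67$.

Let $j_n$ be the number of involutions of an $n$-element set, so that $\log j_n=\frac12n\log n+O(n)$. Put $n=\lfloor N/2\rfloor$. A partition with $n$ blocks of size 2 gives $\nu_N\ge j_n$. Counting partitions, labels and involutions gives $\nu_N\le2^N4^nj_n$. The asymptotic formula follows.

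(c) Let $h=E_{11}-E_{NN}$, and consider the mixed term $a_{N1}\,h^L\wedge\hat h$. The vector fields $h^L$ and $\hat h$ commute and preserve $\pi_G+\pi_{\mathcal A}$. By (2), $\{a_{N1},A\}=a_{N1}\,(h\cdot A)$, so the Hamiltonian field of $a_{N1}$ is proportional to $\hat h$. Hence the Schouten brackets of the mixed term with $\pi_G+\pi_{\mathcal A}$ and with itself both vanish. Its pushforward under $\mu$ is $a_{N1}B_*(\hat h\wedge\hat h)=0$. So it is compatible. ∎

## 6. Proof of Theorem 2

Let $C(A)$ be the vector of the $N(N+1)/2$ entries of $A-1$ on and below the diagonal. Substitution in (2) gives $\{C,a_{kl}\}=0$ on $\mathcal U$ (see [CM13]). Since $\mu$ is Poisson, both $\{C,C\}$ and $\{C\circ\mu,C\circ\mu\}$ vanish on $\mathcal G$. So the constraint matrix is invertible exactly when the square matrix $D=\{C\circ\mu,C\}$ is invertible.

Only the mixed bracket contributes to $D$. By (3),

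$$D=(L'\otimes L)Q,\qquad L(y)=dC(y\cdot A),\qquad L'(x)=dC\big(B(x\cdot A)B^\top\big).$$

By (8),

$$\operatorname{rank}D\le\operatorname{rank}q=\operatorname{rank}S+|\Psi|\le N+\tfrac12N(N-1).$$

So invertibility of $D$ forces $\Gamma=\Pi$ and $\det S\ne0$. For $\Gamma=\Pi$, formula (4) has the form stated in the theorem. The matrix $S$ is invertible on the vectors with coordinate sum zero. On $(1,\dots,1)$ it has eigenvalue $Nt-(-1)^k$. This proves necessity.

Conversely, under these conditions $Q$ is a nondegenerate element of $\mathfrak b\otimes\mathfrak b$, where $\mathfrak b$ is the algebra of upper or of lower triangular matrices. At $B=1$ we have $L'=L$. So it suffices to show that $L$ is injective on $\mathfrak b$.

Suppose $x$ is triangular and $xA+Ax^\top$ is strictly upper triangular. One of the two summands is upper triangular, so both are. Then $x$ and $x^\top$ are both upper triangular, so $x$ is diagonal. The diagonal entries of the sum are $2x_{ii}$, so $x=0$. ∎

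## 7. Proof of Theorem 3

*Step 1: the matrix $\sigma$.* We construct $\sigma=1+\hbar Q+O(\hbar^2)$ such that

$$\text{(i) }\ \sigma_{21}=\sigma_{12},\qquad\text{(ii) }\ R_{12}\sigma_{13}\sigma_{23}=\sigma_{23}\sigma_{13}R_{12},\qquad\text{(iii) }\ R\sigma=\sigma R .$$

First take a single block of size $n$. Put $R^-=R_{21}^{-1}$ and

$$\sigma^1=R^{t_1},\qquad\sigma^2=(R^-)^{t_1},\qquad\sigma^3=w_2Rw_2,\qquad\sigma^4=w_2R^-w_2 .$$

Then $\sigma^k=1+\hbar\mathsf Q_n^k+O(\hbar^2)$. Property (i) follows from $R^{t_1t_2}=R_{21}=w_1w_2Rw_1w_2$.

The matrices $R$ and $R^-$ satisfy (ii) by the Yang–Baxter equation. Property (ii) is preserved by conjugation in the second leg of $\sigma$. It is also preserved by transposition in the first leg, because $R^{t_1t_2}=R_{21}$ makes the relation $RB_1B_2=B_2B_1R$ invariant under $B\mapsto B^\top$.

For (iii), the matrices $\sigma^1$ and $\sigma^2$ are the identity on the span of the $v_a\otimes v_b$ with $a\ne b$, which $R$ preserves. They also preserve the span of the $v_a\otimes v_a$, on which $R$ is scalar.

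For $\sigma^3$ and $\sigma^4$, label $v_a\otimes v_b$ by $|u,z\rangle$, where $u=b-a$ and $z=n+1-a-b$. Then

$$\begin{aligned}R|u,z\rangle&=e^{\hbar\delta_{u0}}|u,z\rangle+\varkappa[u>0]\,|{-u},z\rangle,\\ \sigma^3|u,z\rangle&=e^{\hbar\delta_{z0}}|u,z\rangle+\varkappa[z>0]\,|u,-z\rangle,\\ \sigma^4|u,z\rangle&=e^{-\hbar\delta_{z0}}|u,z\rangle-\varkappa[z<0]\,|u,-z\rangle .\end{aligned}$$

Since $R$ involves only $u$, while $\sigma^3$ and $\sigma^4$ involve only $z$, property (iii) holds.

Now take a general $Q$ in (4) with $d=1$, and write $\mathbb C^N=\bigoplus V_I$. Let $\sigma$ act on $V_I\otimes V_K$ as $e^{\hbar s_{IK}}\sigma^{k(I)}$ if $|I|\ge2$ and $K=I'$, and as the scalar $e^{\hbar s_{IK}}$ otherwise. Property (i) is clear.

For $I$ preceding $K$, the matrix $R$ acts on $(V_I\otimes V_K)\oplus(V_K\otimes V_I)$ as $1+\varkappa P(1_I\otimes1_K)$, where $P$ is the flip. Together with (i) and the single-block case, this gives (iii).

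The same formula shows that a block-diagonal matrix satisfies $RB_1B_2=B_2B_1R$ if each block does and entries of different blocks commute. Fix the second leg of $\sigma$ in $V_K$. Then $\sigma$ is such a block-diagonal matrix, since all but at most one of its blocks are scalar. This gives (ii).

For general $d$, conjugate $\sigma$ by $d\otimes d$, which commutes with $R$.

*Step 2: the algebra $\mathcal E$.* The algebra $H$ is a bialgebra with the matrix coproduct [FRT]. The algebra $\mathcal R$ is a left $H$-comodule algebra under $\mathbf A_{12}\mapsto B_1B_2\otimes\mathbf A_{12}$. This standard fact (compare [No]) follows from the relations $RB_1B_2=B_2B_1R$, $RB_1^\top B_2^\top=B_2^\top B_1^\top R$ and $B_1^\top R^{t_1}B_2=B_2R^{t_1}B_1^\top$. We use Sweedler notation.

Let $F$ be the free bialgebra on the $b_{ij}$. Let $\mathcal I\subset F$ be the coideal spanned by the entries of $RB_1B_2-B_2B_1R$. There is a unique bialgebra pairing on $F$ with $\langle B_1,B_2\rangle=\sigma_{12}$ and

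$$\langle uv,z\rangle=\langle u,z_{(1)}\rangle\langle v,z_{(2)}\rangle,\qquad\langle z,uv\rangle=\langle z_{(1)},u\rangle\langle z_{(2)},v\rangle .$$

By (i) and (ii), $\mathcal I$ pairs to zero with the generators on either side. Since $\mathcal I$ is a coideal, the pairing descends to $H$.

Thus $z\triangleright v=v_{(1)}\langle z,v_{(2)}\rangle$ makes $H$ an $H$-module algebra. The corresponding smash product is the associative algebra $H\otimes\mathcal R$ with multiplication

$$(u\otimes a)(v\otimes b)=uv_{(1)}\,\langle a_{(-1)},v_{(2)}\rangle\otimes a_{(0)}b .$$

Relation (5) holds in it, so $\mathcal E$ maps onto it. By (5), the multiplication map $H\otimes\mathcal R\to\mathcal E$ is onto. The composite $H\otimes\mathcal R\to\mathcal E\to H\otimes\mathcal R$ is the identity, so both maps are bijective.

*Step 3: the homomorphism.* Define a linear form $\gamma$ on $F$ by $\gamma(B_1\cdots B_n)=\prod_{i<j}\sigma_{ij}$. The product is in lexicographic order, and an empty product is the identity. Commuting factors with disjoint legs gives

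$$\gamma(uv)=\gamma(u_{(1)})\,\langle u_{(2)},v_{(1)}\rangle\,\gamma(v_{(2)}).\tag{13}$$

This identity is modelled on the coproduct formula for universal K-matrices [BK].

By (i) and (iii), $\gamma(RB_1B_2-B_2B_1R)=R\sigma_{12}-\sigma_{21}R=0$, so $\gamma(\mathcal I)=0$. Applying (13) to the coideals $\mathcal I$ and then $\mathcal IF$ shows that $\gamma$ vanishes on $F\mathcal IF$. So $\gamma$ descends to $H$.

Put $\Phi(a)=a_{(-2)}\gamma(a_{(-1)})\otimes a_{(0)}$ for $a\in\mathcal R$. By (13),

$$\Phi(a)\Phi(b)=a_{(-3)}b_{(-3)}\,\gamma(a_{(-2)})\langle a_{(-1)},b_{(-2)}\rangle\gamma(b_{(-1)})\otimes a_{(0)}b_{(0)}=\Phi(ab).$$

Finally, $\Phi(\mathbf A_{12})=B_1B_2\sigma_{12}\mathbf A_{12}$, as required. ∎
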